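\documentclass{article}
\usepackage{stmaryrd,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Fi}{F_\infty}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
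\numberwithin{equation}{section}

\begin{document}
\title{Optimal congruences for the pseudo-nullity\\ of fine Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
We determine how deep a congruence between two Galois representations
must be in order to transfer pseudo-nullity from one dual fine Selmer
group to the other. Our criterion holds over every finitely ramified
$p$-adic Lie extension of dimension at least two. It needs neither
Conjecture A nor a hypothesis on decomposition groups, and it contains
two theorems of Lim and Sujatha. For every prime $p$ we show that the
depth is optimal, even under all of their hypotheses. Thus
pseudo-nullity is not a property of the residual representation. We also
answer Question B$'$ of Lim, and its converse, in the negative.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$, with ring of
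integers $\Op$ and uniformizer $\pi$. Let $F$ be a number field with
cyclotomic $\Zp$-extension $F^{\cyc}$. Let $A=V/T$, where $V$ is a
$K$-linear representation of $\Gal(\bar F/F)$ unramified outside a
finite set $S$, and $T$ is a stable lattice. To a $p$-adic Lie extension
$\Fi/F$ unramified outside $S$, with group $G$, one attaches the dual
fine Selmer group $Y_S(A/\Fi)$. For elliptic curves, Coates and Sujatha
\cite{CS} conjectured that $Y_S(A/F^{\cyc})$ is finitely generated over
$\Op$ (\emph{Conjecture A}), and that $Y_S(A/\Fi)$ is pseudo-null over
$\Op\ps{G}$ for admissible extensions of dimension at least two
(\emph{Conjecture B}). If $A=\Qp/\Zp$ and $\Fi\supseteq F^{\cyc}$, the
module in question is the Galois group $X(\Fi)$ of the maximal abelian
pro-$p$ extension of $\Fi$ in which all primes split completely.
Hachimori and Sharifi \cite{HS} showed that $X(\Fi)$ need not be
pseudo-null.

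After work of Jha \cite{Jh} on Hida families, Lim and Sujatha \cite{LS}
studied pseudo-nullity under congruences. They take $\Fi$ to be
\emph{strongly admissible}, meaning that $\Fi\supseteq F^{\cyc}$ and that
$G$ is pro-$p$ and torsion-free. Put $H=\Gal(\Fi/F^{\cyc})$. Their main
theorem \cite[Theorem 3.5]{LS} assumes Conjecture A for $A$, together with
\begin{quote}
(Dim) the decomposition group $G_v$ has dimension at least $2$ for every
finite $v\in S$.
\end{quote}
It says that if $Y_S(A/\Fi)$ is pseudo-null and
$A[\pi^{\theta+1}]\cong B[\pi^{\theta+1}]$, then $Y_S(B/\Fi)$ is
pseudo-null. Here $\pi^\theta$ is the exponent of the $\pi$-primary part
of $Y_S(A/\Fi)$ modulo pseudo-null $\Op\ps{H}$-modules. For $\theta=0$
they allow a divisibility condition in place of (Dim)
\cite[Theorem 3.7]{LS}. Related results one codimension lower, on ranks
and $\mu$-invariants over $\Op\ps{G}$, are due to Lim \cite{LimCMu} and
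to Kleine and M\"uller \cite{KM}. Conjecture A is open in general, and
(Dim) fails for a $\Zp^d$-extension as soon as $S$ contains a finite
prime not above $p$. This leads to the following question. \emph{With no
auxiliary hypothesis, what is the least depth of congruence which
preserves pseudo-nullity? Does a congruence modulo $\pi$ suffice?}

To state the answer, let $G$ be any compact $p$-adic Lie group of
dimension at least $2$; the field $\Fi$ need not contain $F^{\cyc}$. Let
$\pi^\theta$ be the exponent of the $\pi$-primary part of $Y_S(A/\Fi)$
modulo $\Op\ps{G}$-modules of codimension at least $3$. This agrees with
the previous $\theta$ when that is defined. Let $t\ge0$ be least such
that $\pi^tB(F_{\infty,w})$ is divisible for all $w$ above those
$v\in S$ with $\dim G_v\le1$. We prove that
\emph{if $Y_S(A/\Fi)$ is pseudo-null and}
\[
 A[\pi^{\theta+t+1}]\cong B[\pi^{\theta+t+1}],
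\]
\emph{then $Y_S(B/\Fi)$ is pseudo-null}. The same holds in every
codimension up to $\dim G$, and the $\pi$-primary submodules can also be
compared (Theorem \ref{main}).

Most of the paper is devoted to showing that this cannot be improved.
\emph{For every $p$, $\Op$, $\theta$ and $t$, the statement with
$\theta+t$ in place of $\theta+t+1$ is false} (Theorem \ref{sharp1}).
Moreover, \emph{the exponent $\theta+1$ of Lim and Sujatha is optimal
under all of their hypotheses, for every $p$, every $\theta\ge1$ and
every dimension $d\ge2$} (Theorem \ref{sharp2}). The introduction of
\cite{LS} raises the problem of what the $\pi$-primary submodule can look
like over $\Op\ps{H}$. For odd $p$ we show that every elementary module
occurs (Proposition \ref{rankone}).

We then consider Question B$'$ of \cite{LimPS,LS}, which asks whether
pseudo-nullity of $X(\Fi)$ implies that of $Y_S(A/\Fi)$ when $A[\pi]$ is
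trivial over $\Fi$. The answer is no for every $p$ (Corollary
\ref{Bprime}). For $p=2$ it is no even under (Dim), with
$A=\mu_{2^\infty}$ (Theorem \ref{Bprime2}). We also give the
counterexamples to the converse asked for in \cite{LimPS} (Proposition
\ref{converse}).

The paper is arranged as follows. Section \ref{alg} contains the algebra,
and Section \ref{fine} the criterion. Section \ref{aux} studies some
classical Iwasawa modules, from which the optimality theorems are
derived in Section \ref{opt}. Section \ref{comp} treats Question B$'$.
Section \ref{rem} gives an elliptic curve for which $\theta$ is unbounded
and records what is left open.

\section{Algebraic preliminaries}\label{alg}

Let $G$ be a compact $p$-adic Lie group. For a finitely generated
$\Op\ps{G}$-module $M$, put $\E^i(M)=\Ext^i_{\Op\ps{G}}(M,\Op\ps{G})$.
The \emph{codimension} $j(M)$ is the least $i$ with $\E^i(M)\neq0$, and
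$j(0)=\infty$. Thus $M$ is torsion if $j(M)\ge1$ and pseudo-null if
$j(M)\ge2$. The codimension is unchanged on passing to an open subgroup
\cite[Proposition 5.4.17]{NSW}, so it may be computed over an Auslander
regular ring \cite[Theorem 3.26]{V02}. We use the following known facts.
\begin{enumerate}
\item[(F1)] Submodules of $\E^i(M)$ have codimension at least $i$. If
$M\ne0$, then $\E^{j(M)}(M)$ has codimension $j(M)$. For $M'\subseteq M$
one has $j(M)=\min\{j(M'),j(M/M')\}$. See \cite{Bj,V02}.
\item[(F2)] If $U$ is a closed subgroup of $G$ and $N$ is a finite
$\Op\ps{U}$-module, then $j(\Ind_U^GN)>\dim U$. See
\cite[Lemma 5.5]{OV}.
\item[(F3)] If $G/H\cong\Zp$ and $M$ is finitely generated over
$\Op\ps{H}$, then its codimension over $\Op\ps{G}$ exceeds its
codimension over $\Op\ps{H}$ by one. See \cite{SV}.
\end{enumerate}

Fix $c\ge1$ and call $M$ \emph{negligible} if $j(M)>c$. By (F1), these
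modules form a Serre subcategory. Let $M(\pi)$ be the $\pi$-primary
submodule of $M$, and put
\[
 \theta_c(M)=\min\{\theta\ge0:\ \pi^\theta M(\pi)\text{ is negligible}\}.
\]
By (F3), $\theta_2(M)$ is the invariant $\theta_{\Op\ps{H}}(M)$ of
\cite{LS} whenever the latter is defined. Our first lemma is standard.

\begin{lem}\label{cut}
If $M(\pi)=0$, then $j(M/\pi)=j(M)+1$.
\end{lem}

\begin{proof}
Let $M\neq0$ and $j=j(M)$. The long exact sequence shows that
$\E^i(M/\pi^m)=0$ for $i<j$, that $\E^j(M/\pi^m)=\E^j(M)[\pi^m]$, and
that $\E^{j+1}(M/\pi)$ contains $\E^j(M)/\pi\ne0$. So $j(M/\pi)$ is $j$
or $j+1$. For large $m$ the map $\E^j(M/\pi^m)\to\E^j(M/\pi^{m+1})$ is
bijective. The sequence $0\to M/\pi\to M/\pi^{m+1}\to M/\pi^m\to0$ then
embeds $\E^j(M/\pi)$ in $\E^{j+1}(M/\pi^m)$. By (F1), this excludes
$j(M/\pi)=j$.
\end{proof}

\begin{lem}\label{crit}
For $\theta\ge0$ the following are equivalent.
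\begin{enumerate}
\item[$(a)$] $j(M)\ge c$ and $\theta_c(M)\le\theta$.
\item[$(b)$] $j(M/\pi)\ge c$ and $\pi^\theta M/\pi^{\theta+1}M$ is
negligible.
\end{enumerate}
If they hold and $m\ge\theta$, then $M(\pi)\to M/\pi^m$ has negligible
kernel and cokernel.
\end{lem}

\begin{proof}
Put $N=M/M(\pi)$. As $N$ has no $\pi$-torsion, there are exact sequences
\begin{gather*}
0\lra M(\pi)/\pi^m\lra M/\pi^m\lra N/\pi^m\lra0,\\
0\lra \pi^\theta M(\pi)/\pi^{\theta+1}M(\pi)\lra
\pi^\theta M/\pi^{\theta+1}M\lra N/\pi\lra0.
\end{gather*}
A $\pi$-primary module $M'$ has a finite filtration by quotients of
$M'/\pi$, so $j(M')=j(M'/\pi)$. By Lemma \ref{cut} and the second
sequence, $\pi^\theta M/\pi^{\theta+1}M$ is therefore negligible exactly
when $\theta_c(M)\le\theta$ and $j(N)\ge c$. The first sequence shows
that $j(M/\pi)\ge c$ implies $j(M(\pi))\ge c$, and it also gives the
last assertion.
\end{proof}

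The next lemma will be needed only in Section \ref{opt}.

\begin{lem}\label{const}
Let $H\cong\Zp^r$, and let $M$ be a $\Zp\ps{H}\ps{Z}$-module which is
finitely generated over $\Zp\ps{H}$. Let $u\in\Zp^\times$ have infinite
order. Suppose that $M$ has an automorphism which commutes with $Z$ and
is semilinear for the automorphism $h\mapsto h^u$ of $\Zp\ps{H}$. Then
$sfM=0$ for some distinguished polynomial $f\in\Zp[Z]$ and some
$s\in\Zp\ps{H}$ prime to $p$.
\end{lem}

\begin{proof}
Let $P$ be $\Zp\ps{H}$ or $\mathbb{F}_p\ps{H}$. An element of $P$ fixed
by $h\mapsto h^u$ is a constant. To see this, view it as a measure on
$H$, and let $C$ be an open coset with $1\notin C$. The closure of
$u^{\Z}$ contains a copy of $\Zp$ which stabilizes $C$ and acts freely on
it. For large $m$, this group permutes the cosets of $H^{p^m}$ in $C$ in
orbits whose lengths are divisible by any prescribed power of $p$. So $C$
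has measure zero.

Filter $M$ by $M\supseteq M(p)\supseteq pM(p)\supseteq\cdots\supseteq0$.
View the first quotient as a module over $P=\Zp\ps{H}$ and the others as
modules over $P=\mathbb{F}_p\ps{H}$. For each quotient $N$, let $f_N$ be
the characteristic polynomial of $Z$ on $N\otimes_P\mathrm{Frac}(P)$.
Its coefficients lie in $P$, since $P$ is normal. They are fixed by
$h\mapsto h^u$, so they are constants. The module $f_NN$ is $P$-torsion.
It is thus killed by an element of $\Zp\ps{H}$ prime to $p$; for the
first quotient we use that it has no $p$-torsion. Take $s$ to be the
product of these elements, and $f$ to be the distinguished part of a
product of monic lifts of the $f_N$.
\end{proof}

\section{Fine Selmer groups}\label{fine}

Let $F$ be any number field, and $S$ a finite set of primes containing
those above $p$ and $\infty$. Let $F_S$ be the maximal extension
unramified outside $S$, and write $G_S(L)=\Gal(F_S/L)$. The letters $A$
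and $B$ denote divisible, cofinitely generated, discrete $\Op$-modules
with a continuous linear action of $G_S(F)$. Let $\Fi\subseteq F_S$ be
Galois over $F$, with group $G$ a $p$-adic Lie group of dimension $d$.
For a discrete module $W$ put
\begin{gather*}
 K_v^1(W)=\varinjlim_L\bigoplus_{w\mid v}H^1(L_w,W),\\
 R_S(W/\Fi)=\ker\Big(H^1(G_S(\Fi),W)\lra\bigoplus_{v\in S}K^1_v(W)\Big),
\end{gather*}
where $L$ runs over the finite subextensions of $\Fi/F$. The module
$K^1_v(W)$ is coinduced from the $G_v$-module $H^1(F_{\infty,w},W)$. The
Pontryagin dual $Y_S(A/\Fi)$ of $R_S(A/\Fi)$ is finitely generated over
$\Op\ps{G}$.

Fix $c$ with $1\le c\le d$, so that finite modules are negligible. Write
$A(F_{\infty,w})=H^0(F_{\infty,w},A)$. Let $t_c(A)$ be the least $t\ge0$
such that $\pi^tA(F_{\infty,w})$ is divisible for all $w$ above those
$v\in S$ with $\dim G_v<c$. It is finite because $S$ is finite.

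The arguments of \cite{LS,KM} use the fine Selmer group of $A[\pi^m]$. We
use instead a group with two indices. For $0\le m\le n$, put
\[
 R_{m,n}(A)=\ker\Big(H^1(G_S(\Fi),A[\pi^m])\lra
 \bigoplus_{v\in S}K^1_v(A[\pi^n])\Big),
\]
and let $Y_{m,n}(A)$ be its dual. It depends only on $A[\pi^n]$.

\begin{prop}\label{control}
The natural map $Y_S(A/\Fi)/\pi^m\to Y_{m,n}(A)$ has finite cokernel. Its
kernel is negligible if $n-m\ge t_c(A)$.
\end{prop}

\begin{proof}
Let $R'$ be the inverse image of $R_S(A/\Fi)$ in
$H^1(G_S(\Fi),A[\pi^m])$. It contains $R_{m,n}(A)$, and it maps onto
$R_S(A/\Fi)[\pi^m]$ with finite kernel $A(\Fi)/\pi^m$. This proves the
first assertion.

The localization at $w$ of a class in $R'$ lies in the image of the
connecting map
$\partial_m\colon A(F_{\infty,w})/\pi^m\hookrightarrow
H^1(F_{\infty,w},A[\pi^m])$. The image of $\partial_m(a)$ in
$H^1(F_{\infty,w},A[\pi^n])$ is $\partial_n(\pi^{n-m}a)$. Hence the dual
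of $R'/R_{m,n}(A)$ is a quotient of
$\bigoplus_{v\in S}\Ind_{G_v}^G(C_v^\vee)$, where
\[
 C_v=\pi^{n-m}A(F_{\infty,w})/\pi^nA(F_{\infty,w})
\]
is finite. If $\dim G_v\ge c$, the summand at $v$ is negligible by (F2).
Otherwise $C_v=0$, because $n-m\ge t_c(A)$.
\end{proof}

We can now prove the criterion. Pseudo-nullity is the case $c=2$.

\begin{thm}\label{main}
Let $1\le c\le d$ and put $\theta=\theta_c(Y_S(A/\Fi))$. Assume that
\begin{enumerate}
\item[$(a)$] $Y_S(A/\Fi)$ has codimension at least $c$;
\item[$(b)$] $A[\pi^n]\cong B[\pi^n]$ as $\Op[G_S(\Fi)]$-modules, for some
$n\ge\theta+t_c(B)+1$.
\end{enumerate}
Then $Y_S(B/\Fi)$ has codimension at least $c$, and
$\theta_c(Y_S(B/\Fi))\le\theta$. If also $n\ge\theta+t_c(A)$, then
$Y_S(A/\Fi)(\pi)$ and $Y_S(B/\Fi)(\pi)$ are isomorphic modulo negligible
$\Op\ps{G'}$-modules, where $G'$ is the open subgroup of $G$ fixing the
isomorphism in $(b)$.
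\end{thm}

\begin{proof}
None of the invariants changes if $F$ is replaced by the fixed field of
$G'$, so assume $G'=G$. Then $Y_{m,n}(A)\cong Y_{m,n}(B)$ for all
$m\le n$; call this module $Y_{m,n}$.

Take $m=\theta+1$. The map $Y_S(A/\Fi)/\pi^m\to Y_{m,n}$ has finite
cokernel, so Lemma \ref{crit} shows that $j(Y_{m,n})\ge c$ and that
$\pi^\theta Y_{m,n}$ is negligible. The map
$Y_S(B/\Fi)/\pi^m\to Y_{m,n}$ has negligible kernel, so its source has
the same two properties. Lemma \ref{crit} gives the first assertion.

For the second, take $m=\theta$. By Lemma \ref{crit} and Proposition
\ref{control}, both $\pi$-primary submodules map to $Y_{\theta,n}$ with
negligible kernel and cokernel.
\end{proof}

If the local coranks do not drop, the depth can be read off from $A$
alone.

\begin{cor}\label{coranks}
Suppose that
$\corank_\Op B(F_{\infty,w})\ge\corank_\Op A(F_{\infty,w})$ for all $w$
above those $v\in S$ with $\dim G_v<c$. Then Theorem \ref{main} holds with
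$t_c(A)$ in place of $t_c(B)$.
\end{cor}

\begin{proof}
Put $t=t_c(A)$. The modules $A(F_{\infty,w})[\pi^{t+1}]$ and
$B(F_{\infty,w})[\pi^{t+1}]$ are isomorphic. The number of summands
$\Op/\pi^{t+1}$ in the first is $\corank_\Op A(F_{\infty,w})$. In the
second it is $\corank_\Op B(F_{\infty,w})$ plus the number of finite
cyclic summands of $B(F_{\infty,w})$ not killed by $\pi^t$. Hence
$t_c(B)\le t$.
\end{proof}

\begin{remark}
Suppose, as in \cite{LS}, that $\Fi$ is strongly admissible and that $F$
is totally imaginary if $p=2$. Under (Dim) we have $t_2(A)=t_2(B)=0$, and
under hypothesis (d) of \cite[Theorem 3.7]{LS} we have $t_2(B)=0$. By
(F3), Theorem \ref{main} therefore contains
\cite[Theorems 3.5 and 3.7]{LS}.

The number $t_2(B)$ is easy to bound when $B$ is the $p$-power torsion of
an abelian variety. If $v\nmid p$ and $\dim G_v=1$, then
$B(F_{\infty,w})$ is a direct summand of the inertia invariants of $B$.
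Its quotient by its divisible part thus embeds in the geometric component
group of the N\'eron model at $v$.
\end{remark}

\section{Some auxiliary Galois groups}\label{aux}

Let $\mathcal L$ be an algebraic extension of $\Q^{\cyc}$, and $Q$ a
finite set of finite primes, not above $p$, of a number field inside
$\mathcal L$. Write $X^Q(\mathcal L)$ for the Galois group of the maximal
abelian pro-$p$ extension of $\mathcal L$ which is unramified outside $Q$
and split completely above $p$. At a finite prime $w\nmid p$, the field
$\mathcal L_w$ has no unramified $p$-extension, and its maximal pro-$p$
Galois group is a quotient of the tame inertia group $\Zp(1)$. In
particular $X^\emptyset(\mathcal L)=X(\mathcal L)$, and
$R_S(W/\mathcal L)=\Hom(X(\mathcal L),W)$ when $G_S(\mathcal L)$ acts
trivially on $W$.

Tamely ramified Iwasawa modules of this kind are studied in \cite{IMO}.
The methods of this section are classical. We give proofs because we need
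exact statements, including the case $p=2$.

Let $\B_n$ be the $n$th layer of $\Q^{\cyc}$. For a prime
$\ell\equiv1\pmod p$, let $k_\ell$ be the maximal totally real abelian
pro-$p$ extension of $\Q^{\cyc}$ unramified outside $p\ell$.

\begin{lem}\label{real}
The group $\Gal(k_\ell/\Q^{\cyc})$ is the direct product of the inertia
groups at the primes of $\Q^{\cyc}$ above $\ell$, and each of them is
$\Zp(1)$.
\end{lem}

\begin{proof}
The maximal totally real pro-$p$ extension of $\Q$ unramified outside $p$
has procyclic abelianization, so it is $\Q^{\cyc}$. Hence the inertia
groups generate. Leopoldt's conjecture holds for the abelian field $\B_n$
by Brumer's theorem. By class field theory, the $p$-part of
$(\Op_{\B_n}/\ell)^\times$ therefore injects into
$\Gal(k_\ell/\B_n)^{\mathrm{ab}}$. Now pass to the limit over $n$.
\end{proof}

For odd $p$ the next lemma is contained in \cite[Theorem 4.1]{HS}, and we
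follow the strategy used there.

\begin{lem}\label{big}
Let $k_\infty/\Q^{\cyc}$ be a totally real, finitely ramified extension
with group $H\cong\Zp^r$, in which the prime above $p$ does not split
completely. Let $F$ be an imaginary quadratic field such that the primes
not above $p$ which ramify in $k_\infty/\Q^{\cyc}$ split in
$F^{\cyc}/\Q^{\cyc}$. Suppose that either
\begin{enumerate}
\item[$(i)$] $F$ is ramified at a prime other than $p$ which is unramified
in $k_\infty$, and put $\delta=0$; or
\item[$(ii)$] $p=2$ and $F=\Q(i)$, and put $\delta=1$.
\end{enumerate}
Suppose that $\delta+1$ primes of $\Q^{\cyc}$ not above $p$ are totally
ramified in some $\Zp$-subextension of $k_\infty/\Q^{\cyc}$. Then
$X(Fk_\infty)$ is not a finitely generated torsion $\Zp\ps{H}$-module.
\end{lem}

\begin{proof}
We use Iwasawa's formula \cite[Theorem 6]{Iw81}. Let $L$ be finite over
$\Q^{\cyc}$ with $\mu(L)=0$, and let $L'/L$ be cyclic of degree $p$ and
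unramified at infinity. Then $\mu(L')=0$ and
\[
 \lambda(L')=p\lambda(L)+(p-1)(s+e).
\]
Here $s$ is the number of ramified primes not above $p$, and
$p^e=|H^2|/|H^1|$ is the Herbrand quotient of the units of $L'$. By
\cite{FW} and induction, this applies to $k'/k$ and to $Fk'/Fk$ for every
step $k'/k$ of degree $p$ between finite subextensions of
$k_\infty/\Q^{\cyc}$.

The map $u\mapsto u/\bar u$ identifies the quotient of the units of $Fk'$
by those of $k'$ with a subgroup of index at most $2$ in the roots of
unity of $Fk'$. In case (i) that group is finite. Otherwise we would have
$Fk_\infty=k_\infty(\mu_{2p})$, contrary to the ramification of $F$. In
case (ii) it has Herbrand quotient $1/2$. So the numbers
$a(k)=\lambda(Fk)-\lambda(k)-\delta$ satisfy
\[
 a(k')=p\,a(k)+(p-1)s(k'/k),\qquad a(\Q^{\cyc})\ge-\delta .
\]
Hence $a\ge1$ at the second layer of the given $\Zp$-subextension. If
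$F_m\subset Fk_\infty$ is the fixed field of $H^{p^m}$, it follows that
$\lambda(F_m)\ge p^{rm-2}$ for $m\ge2$.

The field $F_m$ has $O(p^{(r-1)m})$ primes above $p$, and the cokernel of
$X(Fk_\infty)\to X(F_m)$ is a quotient of $H^{p^m}$. Therefore
\[
 \rank_{\Zp}X(Fk_\infty)_{H^{p^m}}\ge p^{rm-2}-O(p^{(r-1)m}).
\]
For a finitely generated torsion module, the left side is
$O(p^{(r-1)m})$ by a theorem of Harris and Howson
\cite[Lemma 3.3]{HS}.
\end{proof}

Let $U=1+p\Zp$ if $p$ is odd, and let $U$ be the closure of $3^{\Z}$ if
$p=2$. Then $\Zp^\times$ is the product of $U$ and its torsion subgroup.
Let $\kappa\colon\Gal(\Q^{\cyc}/\Q)\to U$ be the corresponding component
of the cyclotomic character. Call a prime $\ell$ \emph{good} if it
generates $U$ topologically and $p$ is not a $p$th power modulo $\ell$.
For $p=2$ this means $\ell\equiv3\pmod8$. A good prime is inert in
$\Q^{\cyc}$, so Lemma \ref{real} gives
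\begin{equation}\label{semi}
 \Gal(k_\ell/\Q)\cong\Zp(\kappa)\rtimes\Gal(\Q^{\cyc}/\Q).
\end{equation}
The prime $p$ does not split in the subfield of degree $p$ of
$\Q(\mu_\ell)$. By the Frattini argument, its decomposition group is the
whole of \eqref{semi}.

We now fix an imaginary quadratic field $F$ with class number prime to
$p$ and with a single prime $\p$ above $p$. If $p\equiv3\pmod4$, take
$\Q(i)$. If $p\equiv1\pmod 4$, take $\Q(\sqrt{-a})$, where $a$ is the
least positive non-residue modulo $p$; the class number formula bounds
its class number by $a<p$. If $p=2$, take $\Q(i)$ when working with inert
primes and $\Q(\sqrt{-3})$ when working with split primes. Let $\Ft$ be
the $\Zp^2$-extension of $F$, and let $\sigma$ be a topological generator
of $\Sigma=\Gal(\Ft/F^{\cyc})$. Write $\phi_v\in\Gal(\Ft/F)$ for the
Frobenius at $v\nmid p$.

\begin{lem}\label{primes}
\begin{enumerate}
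\item[$(a)$] There are two good primes $q_1,q_2$ which are inert in $F$.
\item[$(b)$] For each $r\ge1$ there are good primes $\ell_1,\dots,\ell_r$,
split in $F$, such that $\phi_v$ and $\phi_{v'}$ generate an open subgroup
of $\Gal(\Ft/F)$ for any two distinct primes $v,v'$ above them. If $p$ is
odd and $r=1$, we may arrange that they generate the whole group.
\item[$(c)$] The prime $\p$ is undecomposed in $\Ft$, and
$X^{\{v\}}(\Ft)=X(\Ft)=0$ for every prime $v$ of $F$ above a prime as in
$(a)$ or $(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be odd. Adjoin to $F(\mu_p)$ either $\mu_{p^2}$, or $p^{1/p}$, or
the first anticyclotomic layer of $F$. The group $\Gal(F(\mu_p)/\Q)$ acts
on these three extensions of degree $p$ by distinct characters, so they
are independent. By Chebotarev's theorem, some prime splits completely in
$F(\mu_p)$ and has nontrivial Frobenius in all three. It is good, and it
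satisfies the last assertion of (b). Since $F$ is disjoint from
$\Q(\mu_{p^2},p^{1/p})$, there are also infinitely many good inert primes.
For $p=2$, the good primes $3$ and $11$ are inert in $\Q(i)$, and the good
prime $19$ splits in $\Q(\sqrt{-3})$.

For every $p$, goodness is a Frobenius condition in a finite extension.
So the $\phi_v$ above good split primes are dense in a nonempty open
subset of $\Gal(\Ft/F)$. We obtain (b) by choosing them one at a time,
avoiding the two eigenlines of complex conjugation and the lines already
used.

For (c), note that $\p$ is generated by $p$ or by $1+i$. Taking norms to
the prime field shows that this generator is not a $p$th power modulo
$v$. As the class number is prime to $p$, the class of $\p$ generates the
$p$-part of the ray class group modulo $v$. By the Frattini argument, $\p$
is undecomposed in every Galois pro-$p$ extension of $F$ unramified
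outside $\{\p,v\}$. This gives (c).
\end{proof}

Inert and split primes behave in opposite ways. Part (a) below rests on
the complete splitting of inert primes in the anticyclotomic tower, as
does Iwasawa's construction of positive $\mu$-invariants \cite{Iw73}.

\begin{prop}\label{tame}
\begin{enumerate}
\item[$(a)$] For $Q=\{q_1,q_2\}$, the module $X^Q(\Ft)$ is finitely
generated and of positive rank over $\Zp\ps{\Sigma}$.
\item[$(b)$] Let $Q$ be the set of primes of $F$ above
$\ell_1,\dots,\ell_r$. Then $X^Q(\Ft)$ is finitely generated over $\Zp$,
and the eigenvalues of $\sigma$ on $X^Q(\Ft)\otimes\Qp$ are roots of
unity. In the last case of Lemma \ref{primes}$(b)$, it is cyclic over
$\Zp$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in Q$, let $I_v\subseteq X^Q(\Ft)$ be the closed subgroup generated
by the inertia groups above $v$. It is a cyclic module over
$\Lambda=\Zp\ps{\Gal(\Ft/F)}$, killed by $e_v=\phi_v-\kappa(\phi_v)$. By
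Lemma \ref{primes}(c),
\begin{equation}\label{gen}
 X^Q(\Ft)=\sum_{v'\in Q\setminus\{v\}}I_{v'}\qquad\text{for every }v\in Q.
\end{equation}
In particular, $X^Q(\Ft)$ is finitely generated over $\Zp\ps{\Sigma}$.

(a) Let $L$ be the layer of degree $N$ of the anticyclotomic
$\Zp$-extension of $F$. It has $2N$ primes above $Q$ and one above $p$.
Let $S$ consist of the primes above $pq_1q_2\infty$, and put
$V=\Qp(\kappa)$. Locally above $Q$ we have $V=\Qp(1)$, so the Poitou--Tate
sequence gives $\dim H^2(G_S(L),V)\ge2N-1$. The Euler characteristic
formulas then give
\[
 \dim H^1(G_S(L),V)\ge3N-1,\qquad \dim H^1(L_\p,V)\le2N+1.
\]
Thus the classes trivial at $\p$ form a space of dimension at least $N-2$.
Restriction to $\Ft$ is injective, because $\kappa$ is a nontrivial
character of the abelian group $\Gal(\Ft/L)$. It sends these classes to
$\Sigma^N$-invariant homomorphisms $X^Q(\Ft)\to\Qp$. So the $\Zp$-rank of
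$X^Q(\Ft)_{\Sigma^N}$ is unbounded, which proves (a).

(b) By \eqref{gen}, each prime in the support of $X^Q(\Ft)$ contains
$e_v$ and $e_{v'}$ for two distinct $v,v'\in Q$. On
$\Lambda/(e_v,e_{v'})$, the open subgroup generated by $\phi_v$ and
$\phi_{v'}$ acts through $\kappa$. So this ring is finite over $\Zp$, and
$\sigma$ has finite order in it. The first two assertions follow. In the
last case $X^Q(\Ft)=I_v=I_{v'}$ is a quotient of
$\Lambda/(e_v,e_{v'})=\Zp$.
\end{proof}

\section{Optimality of the congruence}\label{opt}

We keep the field $F$ of Section \ref{aux}, and write $D=K/\Op$. We first
show that the depth in Theorem \ref{main} is optimal for all $\theta$
and $t$.

\begin{thm}\label{sharp1}
Let $\Fi=\Ft$, and let $S$ consist of the primes above $pq_1q_2\infty$.
For all $\theta,t\ge0$ there are $A$ and $B$ of corank $3$ such that
\begin{enumerate}
\item[$(a)$] $A[\pi^{\theta+t}]\cong B[\pi^{\theta+t}]$ as
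$\Op[G_S(F)]$-modules, and $t_2(A)=t_2(B)=t$;
\item[$(b)$] $Y_S(A/\Fi)$ is pseudo-null, and $\theta_2(Y_S(A/\Fi))=\theta$;
\item[$(c)$] $Y_S(B/\Fi)$ is not pseudo-null.
\end{enumerate}
\end{thm}

\begin{proof}
The first coordinate in \eqref{semi} for $\ell=q_i$ is a cocycle $b_i$
with values in $\Zp(\kappa)$. Let $w$ be a prime of $\Ft$ above $q_i$.
Then $b_i$ identifies the maximal pro-$p$ Galois group of $\Ft_w$ with
$\Zp$. The other cocycle is unramified at $w$, so it vanishes on that
group. For $x\in\Op$, let $A_x$ be $D^3$ with the action
\[
 \begin{pmatrix}\kappa&0&\pi^t(b_1+b_2)\\0&\kappa&\pi^tx\,b_2\\0&0&1
 \end{pmatrix}.
\]
Put $A=A_{\pi^\theta}$ and $B=A_0$. We have $G_\p=G$, and
$A_x(\Ft_w)=D^2\oplus D[\pi^t]$ for $w$ above $Q=\{q_1,q_2\}$. This
gives (a).

Over $\Ft$ there is an exact sequence $0\to D^2\to A_x\to D\to0$ with
trivial action at both ends. Its connecting map is
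\[
 \partial(a)=\pi^ta\,(b_1+b_2,\ xb_2)\qquad(a\in D).
\]
We claim that $R_S(A_x/\Ft)$ is the image of $\Hom(X^Q(\Ft),D[x])$ under
$y_1\mapsto(y_1,0)$. Here $D[x]$ is the kernel of multiplication by $x$.

Since $X(\Ft)=0$, a class in $R_S(A_x/\Ft)$ comes from a homomorphism
$y=(y_1,y_2)\colon G_S(\Ft)\to D^2$ which is locally in the image of
$\partial$. There is only one prime above $\p$, so after subtracting some
$\partial(a)$ we may assume that $y$ vanishes there. Locally above $q_1$
we have $y_2=0$. Hence $y_2$ factors through $X^{\{q_2\}}(\Ft)=0$. Locally
above $q_2$ we then have $xy_1=y_2=0$. Hence $xy_1$ factors through
$X^{\{q_1\}}(\Ft)=0$. This proves one inclusion. Conversely, let
$y_1\in\Hom(X^Q(\Ft),D[x])$. Locally above $q_i$ we can write
$y_1=\pi^tab_i$ with $x\pi^ta=0$, and then $(y_1,0)=\partial(a)$ there.
This proves the claim.

The kernel of the map in the claim is a subquotient of $D$. Dually,
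$Y_S(A_x/\Ft)$ embeds as an $\Op\ps{\Sigma}$-module in
$X^Q(\Ft)\otimes\Op/x$, with cokernel finitely generated over $\Op$. Now
apply Proposition \ref{tame}(a) and (F3). For $x=0$ we get (c). For
$x=\pi^\theta$ we find that $Y_S(A/\Ft)$ is pseudo-null and killed by
$\pi^\theta$. If its invariant $\theta_2$ were less than $\theta$, Theorem
\ref{main} would contradict (c).
\end{proof}

These examples violate (Dim), even for $t=0$. To satisfy it we use split
primes. Let $d\ge2$, and take $\ell_1,\dots,\ell_{d-1}$ as in Lemma
\ref{primes}(b). Let $S$ consist of the primes above
$p\ell_1\cdots\ell_{d-1}\infty$, and put
\begin{equation}\label{tower}
 \Fi=Fk_{\ell_1}\cdots k_{\ell_{d-1}},\qquad L_\infty=\Ft\Fi,\qquad
 \X=X(L_\infty).
\end{equation}
The group $H=\Gal(\Fi/F^{\cyc})\cong\Zp(\kappa)^{d-1}$ is generated by
inertia groups away from $p$. Hence
$\Gal(L_\infty/F^{\cyc})=H\times\Sigma$, where $H$ fixes $\Ft$ and
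$\Sigma$ fixes $\Fi$. The subgroup $\Sigma$ is central in
$\Gal(L_\infty/F)$. By \eqref{semi} and the sentences following it,
$\Fi/F$ is strongly admissible of dimension $d$ and satisfies (Dim).

\begin{lem}\label{towerlem}
\begin{enumerate}
\item[$(a)$] $\X_H$ is finitely generated over $\Zp$, and the eigenvalues
of $\sigma$ on $\X_H\otimes\Qp$ are roots of unity. In the last case of
Lemma \ref{primes}$(b)$, it is cyclic over $\Zp$.
\item[$(b)$] Suppose that $G_S(F)$ acts on $A$ through $\Gal(\Ft/F)$. Let
$\Sigma'$ be open in $\Sigma$, with fixed field $\Fi'\subset L_\infty$.
Then the natural $\Op\ps{H}$-linear map
\[
 (\X\otimes_{\Zp}A^\vee)_{\Sigma'}\lra Y_S(A/\Fi')
\]
has cokernel finitely generated over $\Op$. In particular, $Y_S(A/\Fi')$
is finitely generated over $\Op\ps{H}$.
\item[$(c)$] $X(\Fi)$ is finitely generated and of positive rank over
$\Zp\ps{H}$.
\end{enumerate}
\end{lem}

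\begin{proof}
(a) Let $M/L_\infty$ be the extension with group $\X_H$, and put
$J=\Gal(M/\Ft)$. This is a central extension of $H$ by $\X_H$, so $[J,J]$
is a quotient of $\bigwedge^2H$, on which $\sigma$ acts trivially. A
decomposition group $J_\p$ at the unique prime of $\Ft$ above $p$ injects
into $H$. Hence $\X_H/[J,J]$ injects into $J/[J,J]J_\p$. The latter is a
quotient of the module $X^Q(\Ft)$ of Proposition \ref{tame}(b), and (a)
follows. For the last assertion, note that $\bigwedge^2H=0$ when $d=2$.

(b) The map is dual to the restriction
$R_S(A/\Fi')\to\Hom_{\Sigma'}(\X,A)$, whose kernel lies in
$H^1(\Sigma',A)$. By (a) and Nakayama's lemma, $\X$ is finitely generated
over $\Zp\ps{H}$.

(c) This follows from (b) and case (i) of Lemma \ref{big}.
\end{proof}

\begin{thm}\label{sharp2}
Let $d\ge2$ and $\theta\ge1$. Over the strongly admissible extension
\eqref{tower}, which has dimension $d$ and satisfies \textup{(Dim)}, there
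are $A$ and $B$ such that
\begin{enumerate}
\item[$(a)$] $A[\pi^\theta]\cong B[\pi^\theta]$ as $\Op[G_S(F)]$-modules;
\item[$(b)$] Conjecture A holds for $A$ and $B$;
\item[$(c)$] $Y_S(A/\Fi)$ is pseudo-null, and
$\theta_{\Op\ps{H}}(Y_S(A/\Fi))=\theta$;
\item[$(d)$] $Y_S(B/\Fi)$ is not pseudo-null.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{const} to $\X$, with $Z=\sigma-1$ and with the
automorphism given by a lift of a generator of $\Gal(F^{\cyc}/F)$. We
obtain $s$ and $f$ with $sf\X=0$, and we may assume that $Z$ divides $f$.
Fix a projection $\Gal(\Ft/F)\to\Sigma$. Let $G_S(F)$ act through it, with
$\sigma$ acting as $1+Z$, on
\[
 A=D\otimes_\Op\Op[Z]/(f+\pi^\theta),\qquad B=D\otimes_\Op\Op[Z]/(f).
\]
These actions are continuous because both polynomials are distinguished.
Assertion (a) is clear. By \cite[Lemma 3.3]{LS}, assertion (b) is
equivalent to the finite generation in Lemma \ref{towerlem}(b).

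If $y\in\Hom_\Sigma(\X,A)$ and $\xi\in\X$, then
$\pi^\theta y(s\xi)=-y(fs\xi)=0$. So $s\pi^\theta$ kills
$(\X\otimes A^\vee)_\Sigma$. By Lemma \ref{towerlem}(b), $Y_S(A/\Fi)$ is
killed by $s'\pi^\theta$ for some $s'\in\Op\ps{H}$ prime to $\pi$. It is
therefore torsion over $\Op\ps{H}$, and its invariant
$\theta_{\Op\ps{H}}$ is at most $\theta$.

Since $Z$ divides $f$, the module $B$ contains the trivial module $D$. The
kernel of $R_S(D/\Fi)\to R_S(B/\Fi)$ is a subquotient of $B/D$. So
$Y_S(B/\Fi)$ has positive $\Op\ps{H}$-rank by Lemma \ref{towerlem}(c),
which gives (d). Theorem \ref{main} now forces the equality in (c).
\end{proof}

In dimension two one can use characters and compute the module exactly.

\begin{prop}\label{rankone}
Let $p$ be odd and $d=2$, with $\ell_1$ as in the last case of Lemma
\ref{primes}$(b)$. Let $\chi\colon\Gal(\Ft/F)\to\Op^\times$ be a character
such that $\chi(\sigma)$ has infinite order. Then
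\[
 Y_S(D(\chi)/\Fi)\cong\Op\ps{H}/(\chi(\sigma)-1)
\]
as $\Op\ps{H}$-modules. Hence one can take $A=D(\chi)$ and $B=D$ in
Theorem \ref{sharp2}, and every module
$\bigoplus_{i=1}^m\Op\ps{H}/\pi^{\alpha_i}$ is a pseudo-null dual fine
Selmer group over $\Fi$.
\end{prop}

\begin{proof}
By Lemma \ref{towerlem}, $\X$ is cyclic over $\Zp\ps{H}$ and $\X_\Sigma$
has positive rank. Hence $\X=\X_\Sigma\cong\Zp\ps{H}$. For every closed
subgroup $\Sigma'$ of $\Sigma$, we have $H^i(\Sigma',D(\chi))=0$ for
$i\ge1$. The global and local inflation--restriction sequences thus give
\[
 R_S(D(\chi)/\Fi)=\Hom_\Sigma(\X,D(\chi))=\Hom(\X,D[\chi(\sigma)-1]),
\]
which is the stated isomorphism. As $\Sigma$ is a direct factor of
$\Gal(\Ft/F)$, we may choose $\chi\equiv1\pmod{\pi^\theta}$ with
$\chi(\sigma)-1$ of valuation exactly $\theta$. The last assertion follows
by taking direct sums.
\end{proof}

\section{Comparing Galois groups and fine Selmer groups}\label{comp}

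Let $\Fi/F$ be strongly admissible of dimension at least $2$, with
$X(\Fi)$ finitely generated over $\Zp\ps{H}$. In this setting the question
of \cite{LimPS} and \cite[Section 4]{LS} reads as follows.

\medskip\noindent\textbf{Question B$'$.} If $A[\pi]$ is a trivial
$G_S(\Fi)$-module and $X(\Fi)$ is pseudo-null, must $Y_S(A/\Fi)$ be
pseudo-null?

\begin{cor}\label{Bprime}
For every $p$ the answer is no. More precisely, let $\Fi=\Ft$ and $S$ be
as in Theorem \ref{sharp1}, so that $X(\Fi)=0$. For every $n$ there is a
$B$ such that $B[\pi^n]$ is a trivial $G_S(\Fi)$-module and $Y_S(B/\Fi)$
is not pseudo-null.
\end{cor}

\begin{proof}
Take the module $B=A_0$ from the proof of Theorem \ref{sharp1}, with $t=n$.
\end{proof}

Under (Dim) the answer is known to be yes when $X(\Fi)$ has trivial
$\mu$-invariant over $\Zp\ps{H}$; see \cite[Theorem 2.3]{LimPS} and
\cite[Proposition 4.1]{LS}. We now show that for $p=2$ this extra
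hypothesis cannot be removed. In the next theorem $F$ is no longer
quadratic.

\begin{thm}\label{Bprime2}
Let $p=2$. There are a totally imaginary field $F$, a set $S$, and a
strongly admissible extension $\Fi/F$ of dimension $2$ satisfying
\textup{(Dim)}, such that $X(\Fi)$ is a finitely generated torsion
$\Z_2\ps{H}$-module and $Y_S(\mu_{2^\infty}/\Fi)$ is not pseudo-null.
Moreover, $X(\Fi)$ has positive $\mu$-invariant over $\Z_2\ps{H}$.
\end{thm}

\begin{proof}
Let $\Omega$ be the maximal pro-$2$ extension of $\Q$ unramified outside
$\{2,\infty\}$, and put $\Pi=\Gal(\Omega/\Q)$. The quadratic subfields of
$\Omega$ are $\Q(i)$ and $\Q(\sqrt{\pm2})$. So $2$ is totally ramified in
$\Omega$, and $\Pi$ is generated by a complex conjugation $\iota$ and an
element $g$ with $\chi_{\cyc}(g)=3$. Let $\epsilon$ be the quadratic
character of $\Q(i)$, and put $\eta=\epsilon\chi_{\cyc}$. This is a
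character of $\Gal(\Q^{\cyc}/\Q)$.

\emph{Step 1: the field $F$.} Let $\alpha^4=2$ and
$\beta=\alpha+\alpha^2$. Then $\beta$ is positive at both real places of
$\Q(\alpha)$, and its norm to $\Q(\sqrt2)$ is $2-\sqrt2$. Hence
$F_0=\Q(\alpha,\sqrt{-\beta})$ is a totally imaginary subfield of
$\Omega$. We claim that $i\notin F_0^{\cyc}$. Otherwise, since
$\Q(\alpha)^{\cyc}$ has a real place, $\beta$ would be a square in
$\Q(\alpha)^{\cyc}$. Then $\beta$ or $(2+\sqrt2)\beta$ would be a square in
$\Q(\alpha)$, and so $2-\sqrt2$ would be a square in $\Q(\sqrt2)$. This is
false.

Put $F=F_0\B_n$, where $2^{n-1}$ is the degree of the normal closure of
$F_0$. Let $\ell\equiv7\pmod{16}$ be a prime, and let $\phi\in\Pi$ be any
Frobenius above it. Then $\phi$ generates $\Gal(\Q^{\cyc}/\B_1)$, and
$\phi^{2^{n-1}}$ fixes $F$. So the primes of $F$ above $\ell$ are inert in
$F^{\cyc}$. They have even residue degree, since $n\ge2$, and so
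$\eta=\chi_{\cyc}$ locally at them.

\emph{Step 2: the prime $\ell$.} Let $W=\Ind_F^{\Q}\Q_2(\epsilon)$, and
let $W^-$ be the $(-1)$-eigenspace of $\iota$. The map
$z\mapsto(z(g),z(\iota))$ embeds the space of cocycles $Z^1(\Pi,W)$ in
$W\oplus W^-$. The global Euler characteristic formula gives
$\dim Z^1(\Pi,W)\ge\dim W+\dim W^-$, so this embedding is bijective. Now
\[
 z(g^2\iota)=(1+g)z(g)+g^2z(\iota).
\]
A linear form on $W$ vanishing on all these values is negated by $g$ and
fixed by $\iota$. It is therefore a $\Pi$-map from $W$ to the quadratic
character of $\Q(\sqrt2)$. By Frobenius reciprocity it is zero, because
$\sqrt2\in F$ and $i\notin F$.

Thus $z\mapsto z(\phi)$ maps $Z^1(\Pi,W)$ onto $W$ for $\phi=g^2\iota$,
and hence for all $\phi$ in a neighbourhood of $g^2\iota$. As
$\chi_{\cyc}(g^2\iota)=-9$, there is a prime $\ell\equiv7\pmod{16}$ with a
Frobenius in this neighbourhood. Let $Q$ be the set of primes of $F$ above
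$\ell$, and $S$ the set of those above $2\ell\infty$. By Shapiro's lemma,
the map
\begin{equation}\label{onto}
 H^1(\Omega/F,\Q_2(\epsilon))\lra\bigoplus_{v\in Q}
 H^1_{\mathrm{ur}}(F_v,\Q_2(\epsilon))
\end{equation}
is surjective.

\emph{Step 3: $X^Q(F^{\cyc})$ is finite.} Since $2$ is totally ramified in
$\Omega$, we have $X(F^{\cyc})=0$. So $X^Q(F^{\cyc})$ is generated by
finitely many tame inertia groups, and by Step 1 the group
$\Gal(F^{\cyc}/F)$ acts on it through $\eta$. By inflation--restriction,
any homomorphism $X^Q(F^{\cyc})\to\Q_2$ is thus the restriction of a class
$x\in H^1(G_S(F),\Q_2(\eta))$ which is trivial above $2$. The Tate dual of
$\Q_2(\eta)$ is $\Q_2(\epsilon)$. By global reciprocity and \eqref{onto},
$x_v$ is orthogonal to the unramified classes for each $v\in Q$, so it is
unramified. The homomorphism therefore kills the inertia groups, and is
zero.

\emph{Step 4: the tower.} There are two primes of $\Q^{\cyc}$ above
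$\ell$. By Lemma \ref{real}, $k_\ell$ contains a $\Z_2$-extension
$k_\infty$ of $\Q^{\cyc}$ in which both are totally ramified. It is Galois
over $\B_2$, because $\Gal(\Q^{\cyc}/\B_2)$ acts on
$\Gal(k_\ell/\Q^{\cyc})$ through $\eta$. So $\Fi=Fk_\infty$ is strongly
admissible over $F$, with $H\cong\Gal(k_\infty/\Q^{\cyc})$.

Let $M/\Fi$ be the extension with group $X(\Fi)_H$. Then
$J=\Gal(M/F^{\cyc})$ is abelian. The decomposition group in $J$ of the
unique prime above $2$ injects into $H$, and has finite index in $J$ by
Step 3. Hence $X(\Fi)_H$ is finite, and $X(\Fi)$ is a finitely generated
torsion $\Z_2\ps{H}$-module. That decomposition group is also infinite, so
(Dim) holds above $2$. It holds above $\ell$ by construction.

\emph{Step 5: conclusion.} Since $X(F^{\cyc})=X(F^{\cyc}(i))=0$, the
modules $X(\Fi(i))$ and $Y_S(\mu_{2^\infty}/\Fi)$ are finitely generated
over $\Z_2\ps{H}$ \cite[Proposition 3.2 and Lemma 3.3]{LS}. The map
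$X(\Fi(i))\to X(k_\infty(i))$ has finite cokernel, so $X(\Fi(i))$ has
positive rank by case (ii) of Lemma \ref{big}. Over $F^{\cyc}$ we have
$\mu_{2^\infty}\cong(\Q_2/\Z_2)(\epsilon)$. Restriction and corestriction
therefore identify $X(\Fi(i))$ with
$X(\Fi)\oplus Y_S(\mu_{2^\infty}/\Fi)$, up to modules killed by $2$. Hence
$Y_S(\mu_{2^\infty}/\Fi)$ has positive rank. Finally, $\mu_2$ is a trivial
module, so Theorem \ref{main} shows that $\theta_2(X(\Fi))\ge1$.
\end{proof}

Lim \cite[Section 1]{LimPS} asked for a counterexample to the converse of
Question B$'$. The towers of Section \ref{opt} give one for every $p$ and
every $d\ge2$.

\begin{prop}\label{converse}
Let $F$ and $\Fi$ be as in \eqref{tower}. Let $A=V/T$, where $V\ne0$ is a
representation of $\Gal(\Ft/F)$ on which no eigenvalue of $\sigma$ is a
root of unity. For each $n\ge1$ there is a finite extension $F'/F$ such
that $\Fi'=F'\Fi$ is strongly admissible over $F'$, satisfies
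\textup{(Dim)}, and has the following properties.
\begin{enumerate}
\item[$(a)$] $A[\pi^n]$ is a trivial $G_S(\Fi')$-module.
\item[$(b)$] $X(\Fi')$ is not pseudo-null.
\item[$(c)$] $Y_S(A/\Fi')$ is pseudo-null, and $\theta_2(Y_S(A/\Fi'))\ge n$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Gal(\Ft/F)=\Sigma\times\Gamma'$. Choose an open subgroup $\Sigma'$
of $\Sigma$ acting trivially on $A[\pi^n]$, and let $F'$ be the fixed
field of $\Sigma'\times\Gamma'$. Then $\Fi'=L_\infty^{\Sigma'}$ and
$\Gal(\Fi'/F')\cong G$, and (a) holds. The map $X(\Fi')\to X(\Fi)$ has
finite cokernel, so (b) follows from Lemma \ref{towerlem}(c). By Lemma
\ref{towerlem}(a), the module $(\X_H\otimes A^\vee)_{\Sigma'}$ is finite.
As $H$ is abelian, $(\X\otimes A^\vee)_{\Sigma'}$ is torsion over
$\Op\ps{H}$. So is $Y_S(A/\Fi')$, by Lemma \ref{towerlem}(b). The bound on
$\theta_2$ follows from (a), (b) and Theorem \ref{main}, applied with
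$B=D^{\dim V}$.
\end{proof}

\section{Some further remarks}\label{rem}

The invariant $\theta$ can be arbitrarily large for a fixed elliptic
curve, over extensions for which Conjecture B is true.

\begin{cor}
Let $p=2$. There is an elliptic curve $E$ over $F=\Q(\sqrt{-3})$ with the
following property. For all $d\ge2$ and $n\ge1$, some finite extension of
$F$ has a strongly admissible extension $\Fi'$ of dimension $d$,
satisfying \textup{(Dim)}, such that $Y_S(E[2^\infty]/\Fi')$ is pseudo-null
with $\theta_2\ge n$, while $X(\Fi')$ is not pseudo-null.
\end{cor}

\begin{proof}
The curve $y^2=x^3+1$ has complex multiplication by $\Op_F$. The group
$\Gal(\bar F/F)$ acts on its $2$-adic Tate module by a character with open
image in $(\Op_F\otimes\Z_2)^\times\cong\mu_6\times\Z_2^2$. Let $E$ be its
twist by the inverse of the $\mu_6$-component. The character of $E$ has
image isomorphic to $\Z_2^2$, so it is a faithful character of
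$\Gal(\Ft/F)$. Now apply Proposition \ref{converse}.
\end{proof}

We end by stating what is not proved here. Optimality is established for
$c=2$, and for $t>0$ only in dimension $2$. Question B$'$ under (Dim)
remains open for odd $p$. Finally, none of our representations with a
non-pseudo-null dual fine Selmer group is the $p$-power torsion of an
abelian variety, so the examples are consistent with Conjecture B.

\end{document}
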